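\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof:} }{
\mbox{}\hspace{\fill}\rule{1ex}{1ex}\vspace{1.5ex}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}_{0}}

\begin{document}

\title{Index Sets for Dispersion Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent \textbf{Abstract} We determine which sets can be the domain of the index parameter of an exponential dispersion model, known as its J\o rgensen set. Every closed additive semigroup in $[0,\infty)$ containing $0$ and $1$ occurs, and this evident condition is therefore both necessary and sufficient. The distribution may be taken to be a count distribution, or to have an analytic density, with everywhere finite moment generating function. We solve the same problem for several index parameters and for bounded support. For smooth multivariate extreme dispersion models, where the minimum replaces convolution, we characterize the index sets in each dimension, explicitly up to dimension three, and obtain every semigroup from a shared frailty. The main tool is a separation theorem for the polynomials that express moments in terms of cumulants.
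\end{quotation}

\section{Introduction}

J\o rgensen (1987) based exponential dispersion models on a simple question: given a moment generating function $M$, for which $\lambda$ is $M^{\lambda}$ again a moment generating function? The set of these $\lambda$ is now called the J\o rgensen set. It decides which values of the dispersion parameter in a generalized linear model correspond to a probability distribution, and which multiples of a variance function are variance functions. See Casalis and Letac (1994) and J\o rgensen (1997, Ch.~3).

For the six families of Morris (1982) the set is a half-line or an arithmetic progression. Gindikin (1975) showed that for Wishart distributions it is a finite progression followed by a half-line, and he also treated Riesz distributions, which have several indices. Letac et al.~(2002) studied the real powers of the convolution of a Bernoulli and a negative binomial distribution, and Scott and Sokal (2014) studied inverse powers of combinatorial polynomials. Such calculations are difficult, and they concern one family at a time. The basic general fact is that a J\o rgensen set is a closed additive semigroup.

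J\o rgensen et al.~(2007) introduced extreme dispersion models by letting the survival function $G$ take the place of $M$, and the minimum that of convolution. For their univariate models every positive index is allowed, so here the parallel seems to break down. For multivariate $G$ the question returns. All indices are allowed only under min-infinite divisibility (Balkema and Resnick, 1977), whereas in dimension $d$ the integers and all $\lambda\geq d-1$ are always allowed (Ressel, 2012).

Which sets can occur in these two theories? We show that for convolution there is no restriction beyond the evident one: \emph{every closed additive semigroup in $[0,\infty)$ containing $0$ and $1$ is a J\o rgensen set}. Thus a model may exist exactly for the indices $i+j\sqrt{2}$ with $i,j$ non-negative integers, or exactly on a Cantor set followed by a half-line. For minima a Cantor set can appear in dimension three, and the full parallel is restored for infinite sequences. We know of no earlier realization theorem of this kind.

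Section \ref{secBasic} defines index sets and the finite algebra used throughout. Section \ref{secSep} contains the separation theorem on which the main results rest. In Section \ref{secED} we characterize J\o rgensen sets for one index, for several indices, and for bounded support. Section \ref{secXD} treats extreme dispersion models and frailties. A lemma on exponentials of polynomials is proved in an Appendix.

\section{Basic framework\label{secBasic}}

We write $\N=\{0,1,2,\ldots\}$. A \emph{semigroup} is a subset of $\R^{m}$ that contains $0$ and is closed under addition. A \emph{proper cone} is a closed convex cone containing no line.

\subsection{J\o rgensen sets}

Let $P$ be a non-degenerate distribution on $\R$ whose moment generating function $M$ is finite near $0$.

\begin{definition}
The \emph{J\o rgensen set} $\Lambda(P)$ is the set of $\lambda\geq0$ such that $M^{\lambda}$ agrees near $0$ with a moment generating function.
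\end{definition}

It is convenient to include $\lambda=0$, which gives the point mass at $0$. If $P$ has variance function $V$, then the exponential dispersion model with variance function $V/\lambda$ exists precisely for the positive $\lambda\in\Lambda(P)$. The set $\Lambda(P)$ contains $1$, is a semigroup by convolution, and is closed by the continuity theorem. Note that a closed semigroup in $[0,\infty)$ is either the whole half-line, or $\{0\}$, or has a least positive element.

For several indices, let $f_{1},\ldots,f_{m}$ be probability generating functions with $f_{i}(0)>0$, whose logarithms are linearly independent on $[0,1]$. Their \emph{joint J\o rgensen set} is
\[
\Lambda(f_{1},\ldots,f_{m})=\{\lambda\in\R^{m}:f_{1}^{\lambda_{1}}\cdots f_{m}^{\lambda_{m}}\text{ is a probability generating function}\}.
\]
This is a closed semigroup containing the unit vectors. It lies in the cone defined by $\sum_{i}\lambda_{i}\log f_{i}(z)\leq0$ for $0\leq z\leq1$, and this cone is proper by linear independence.

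\subsection{Moments and cumulants over subsets}

For a finite set $I$, let $\mathcal{R}_{I}$ be the algebra of real polynomials in commuting variables $z_{i}$, $i\in I$, subject to $z_{i}^{2}=0$. It has the basis $z^{A}=\prod_{i\in A}z_{i}$, $A\subseteq I$. We write $[A]a$ for the coefficient of $z^{A}$ in $a$, and call $[I]a$ the \emph{top coefficient}. Inequalities between elements are understood coefficientwise.

If $k$ has constant term $0$, then $[A]e^{k}$ is the sum of $\prod_{B}[B]k$ over all partitions of $A$ into blocks $B$. This is the usual formula for mixed moments in terms of cumulants. We shall use three elementary facts.
\begin{enumerate}
\item A product of non-negative elements is non-negative.
\item If $a$ and $b$ involve disjoint sets of variables, then each coefficient of $ab$ is a coefficient of $a$ times a coefficient of $b$.
\item A substitution $z_{i}\mapsto c_{i}z_{i}$ with $c_{i}\geq0$ is a homomorphism that preserves non-negativity.
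\end{enumerate}

\begin{definition}
A \emph{scheme} is a linear map $\lambda\mapsto k_{\lambda}$ from $\R^{m}$ to the elements of some $\mathcal{R}_{I}$ with constant term $0$. It is \emph{admissible} for a semigroup $S$ if $e^{k_{s}}\geq0$ for all $s\in S$.
\end{definition}

Since $e^{k_{s+t}}=e^{k_{s}}e^{k_{t}}$, admissibility need only be checked on a set of generators of $S$.

\section{Separation\label{secSep}}

\subsection{Motivation}

Let $S$ be a closed semigroup and $\mu\notin S$. We look for an admissible scheme that fails to be positive at $\mu$. Suppose that the points $\mu-t$, with $t\in S\setminus\{0\}$, have already been excluded. Then multiplication by $e^{-k_{t}}$ distinguishes $\mu$ from the indices close to $t$. Taking many independent copies, the familiar tensor power trick, makes the distinction so strong that finitely many of these local tests can be added together. One new variable then turns their sum into a scheme excluding $\mu$.

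\subsection{Separation theorem}

Throughout this section $S$ is a closed semigroup in a proper cone $C\subseteq\R^{m}$, and $\lambda_{0}\notin S$. We fix a linear form $\psi$ with $\psi(\lambda)\geq|\lambda|$ on $C$.

Choose $T>\max\{\psi(\lambda_{0}),0\}$. The set $S\cup\{\lambda\in C:\psi(\lambda)\geq T\}$ is again a closed semigroup in $C$ that omits $\lambda_{0}$. It suffices to prove the results of this section for this larger semigroup, which we henceforth call $S$. It is generated by the compact set
\[
K=\{s\in S:\psi(s)\leq2T\},
\]
since every $\lambda\in C$ with $\psi(\lambda)\geq T$ is an integer multiple of a point of $C$ with $T\leq\psi<2T$.

\begin{theorem}
\label{separation}There is a scheme, admissible for $S$, such that the top coefficient of $e^{k_{\lambda_{0}}}$ is negative.
\end{theorem}

\begin{proof}
Let $\overline{S}$ be the set of $\lambda$ such that $e^{k_{\lambda}}\geq0$ for every admissible scheme. This set is closed and contains $S$. It lies in $C$, because $k_{\lambda}=\phi(\lambda)z_{1}$ is admissible for every linear form $\phi$ that is non-negative on $C$. If $\lambda\notin\overline{S}$, then some admissible scheme has a negative coefficient at $\lambda$. Setting the variables outside that monomial equal to $0$ makes it the top coefficient. It is therefore enough to show that $\overline{S}=S$.

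\emph{Step 1: a minimal point.} Let $\lambda\in\overline{S}$. The set $\{s\in S:\lambda-s\in\overline{S}\}$ is compact and contains $0$. Let $s^{\ast}$ maximize $\psi$ on this set, and put $\mu=\lambda-s^{\ast}$. Then
\begin{equation}
\mu\in\overline{S}\quad\text{and}\quad\mu-t\notin\overline{S}\text{ for all }t\in S\setminus\{0\}.  \label{minimal}
\end{equation}
If $\mu=0$, then $\lambda\in S$, as required. We assume that $\mu\neq0$ and derive a contradiction. Note that $\psi(\mu)>0$, and that $\mu\notin S$, since otherwise we could take $t=\mu$ in (\ref{minimal}).

\emph{Step 2: small elements of $S$.} Let $W=\{w:rw\in S\text{ for all }r\geq0\}$, the tangent cone known from semigroup theory (Hilgert et al., 1989). It is a closed convex cone in $C$, and $\mu\notin W$. Separating $\mu$ from $W$ and adding a small multiple of $\psi$, we obtain a linear form $\phi$ with $\phi(\mu)<0$ and $\phi>0$ on $W\setminus\{0\}$.

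If $s_{n}\in S\setminus\{0\}$ tends to $0$ and $s_{n}/|s_{n}|\rightarrow w$, then $\lfloor r/|s_{n}|\rfloor s_{n}\rightarrow rw$ for each $r\geq0$, so $w\in W$. Hence there is a $\delta>0$ such that
\begin{equation}
\phi(s)\geq0\quad\text{for }s\in S\text{ with }|s|<\delta.  \label{small}
\end{equation}
Let $K_{\delta}$ denote the compact set $\{s\in K:|s|\geq\delta\}$.

\emph{Step 3: a local test.} Fix $t\in K_{\delta}$. By (\ref{minimal}) there is an admissible scheme $k$, on a set $I$ of variables, with $[I]e^{k_{\mu-t}}<0$. Put $u=\prod_{i\in I}(1+z_{i})$ and $h=e^{-k_{t}}$. For $s\in\overline{S}$, and in particular for $s=\mu$, every coefficient of $ue^{k_{s}}$ is at least $1$. We may thus define $\eta>0$ by
\[
[I]\,he^{k_{\mu}}=-\eta\,[I]\,ue^{k_{\mu}}.
\]
Since $he^{k_{t}}=1\geq0$, there is a neighbourhood $U$ of $t$ in $K$ on which $he^{k_{s}}\geq-\frac{1}{2}\eta\,ue^{k_{s}}$. By compactness we may choose $0<\varepsilon<1/\eta$ such that $(u+\varepsilon h)e^{k_{s}}\geq0$ for all $s\in K$. Put
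\[
a=\frac{u+\varepsilon h}{1-\varepsilon\eta}\quad\text{and}\quad\rho=\frac{1-\varepsilon\eta/2}{1-\varepsilon\eta}>1.
\]
Then
\begin{equation}
ae^{k_{s}}\geq0\text{ on }K,\qquad ae^{k_{s}}\geq\rho\,ue^{k_{s}}\text{ on }U,\qquad[I]\,ae^{k_{\mu}}=[I]\,ue^{k_{\mu}}.  \label{local}
\end{equation}

\emph{Step 4: amplification.} Cover $K_{\delta}$ by finitely many such neighbourhoods $U_{1},\ldots,U_{L}$, and let $\rho>1$ now be the least of the corresponding constants. For an integer $N$, take $N$ copies of each of the $L$ schemes, all on disjoint sets of variables. Denote the data of copy $l$ of scheme $j$ by $k^{j,l}$, $u^{j,l}$ and $a^{j,l}$. On the union $\bar{I}$ of the sets of variables define
\[
\bar{k}=\sum_{j,l}k^{j,l},\qquad\bar{u}=\prod_{j,l}u^{j,l},\qquad\bar{a}=\sum_{j=1}^{L}\Big(\prod_{l}a^{j,l}\Big)\Big(\prod_{i\neq j}\prod_{l}u^{i,l}\Big).
\]
The scheme $\bar{k}$ is admissible. Coefficients in disjoint variables multiply, so (\ref{local}) gives
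\begin{equation}
\bar{a}e^{\bar{k}_{s}}\geq0\text{ on }K,\qquad\bar{a}e^{\bar{k}_{s}}\geq\rho^{N}\bar{u}e^{\bar{k}_{s}}\text{ on }K_{\delta},  \label{global}
\end{equation}
and
\begin{equation}
[\bar{I}]\,\bar{a}e^{\bar{k}_{\mu}}=L\,[\bar{I}]\,\bar{u}e^{\bar{k}_{\mu}},\qquad[\bar{I}]\,\bar{u}e^{\bar{k}_{\mu}}>0.  \label{top}
\end{equation}
The factor in (\ref{global}) grows with $N$, whereas the factor in (\ref{top}) does not.

\emph{Step 5: a new variable.} Choose first $c>0$ and then $N$ such that
\begin{equation}
\phi(\mu)+cL\psi(\mu)<0,\qquad\phi(s)+c\rho^{N}\psi(s)\geq0\text{ for }s\in K_{\delta}.  \label{choice}
\end{equation}
With one further variable $z_{0}$, define the scheme
\[
k_{\lambda}^{\prime}=\bar{k}_{\lambda}+z_{0}\{\phi(\lambda)\bar{u}+c\psi(\lambda)\bar{a}\}.
\]
Since $z_{0}^{2}=0$, we have
\[
e^{k_{\lambda}^{\prime}}=e^{\bar{k}_{\lambda}}+z_{0}\{\phi(\lambda)\bar{u}+c\psi(\lambda)\bar{a}\}e^{\bar{k}_{\lambda}}.
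\]
This is non-negative on $K\setminus K_{\delta}$ by (\ref{small}) and (\ref{global}), and on $K_{\delta}$ by (\ref{global}) and (\ref{choice}). Hence $k^{\prime}$ is admissible. Its top coefficient at $\mu$ is negative by (\ref{top}) and (\ref{choice}), which contradicts $\mu\in\overline{S}$.
\end{proof}

\subsection{Passage to one variable}

We next replace the scheme by an ordinary polynomial. L\'{e}vy (1937) discovered that the exponential of a polynomial with some negative coefficients can have only non-negative coefficients. We need the following uniform version of this phenomenon, which is proved in the Appendix.

\begin{lemma}
\label{completion}Let $p_{\lambda}(z)=\sum_{i=1}^{n}p_{i}(\lambda)z^{i}$, where $n\geq1$ and the $p_{i}$ are linear forms. Suppose that for each $s\in K$ the coefficients of $\exp p_{s}(z)$ of degree at most $n$ are non-negative. Then for all sufficiently large $B$ and all $s\in K$, every coefficient of
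\[
\exp\Big\{p_{s}(z)+\psi(s)\sum_{i=n+1}^{2n+1}(Bz)^{i}\Big\}
\]
is non-negative.
\end{lemma}

\begin{proposition}
\label{polynomial}There is a real polynomial $\kappa_{\lambda}(z)$, linear in $\lambda$ and with $\kappa_{\lambda}(0)=0$, such that $\exp\kappa_{s}$ has non-negative coefficients for every $s\in S$, while $\exp\kappa_{\lambda_{0}}$ has a negative coefficient.
\end{proposition}

\begin{proof}
Take the scheme from Theorem \ref{separation}, and regard $k_{\lambda}$ as an ordinary polynomial in $z_{1},\ldots,z_{d}$. Let $q_{s}$ be the square-free part of the power series $e^{k_{s}}$. For $s\in K$ it has non-negative coefficients and constant term $1$.

The formal series $k_{s}-\log q_{s}$ vanishes in $\mathcal{R}_{I}$, so it contains no square-free monomial. Its coefficients are polynomials in $s$ that vanish at $0$. Those of total degree at most $d$ are therefore bounded in absolute value by $c\psi(s)$ on $K$, for some $c$. Obtain $\tilde{k}_{\lambda}$ from $k_{\lambda}$ by adding $c\psi(\lambda)$ times the sum of all monomials of degree at most $d$ that are not square-free. For $s\in K$ the series
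\[
e^{\tilde{k}_{s}}=q_{s}\exp(\tilde{k}_{s}-\log q_{s})
\]
then has non-negative coefficients up to total degree $d$. The square-free coefficients are unchanged for every $\lambda$.

Now make the Kronecker substitution $z_{i}=z^{b_{i}}$ with $b_{i}=(d+1)^{d}+(d+1)^{i-1}$, and put $n=b_{1}+\cdots+b_{d}$. Since $n<(d+1)^{d+1}$, only monomials of total degree at most $d$ receive an exponent at most $n$. By expansion in base $d+1$, only $z_{1}\cdots z_{d}$ receives the exponent $n$. Let $p_{\lambda}(z)$ be the image of $\tilde{k}_{\lambda}$, truncated after degree $n$. It satisfies the hypothesis of Lemma \ref{completion}, and the coefficient of $z^{n}$ in $\exp p_{\lambda_{0}}$ is negative. The terms added in the lemma do not affect this coefficient. The result follows because $K$ generates $S$.
\end{proof}

\section{Exponential dispersion models\label{secED}}

\subsection{Characterization}

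We can now state the main results.

\begin{theorem}
\label{main}A set $S\subseteq[0,\infty)$ is the J\o rgensen set of a distribution on $\R$ if and only if it is a closed semigroup containing $1$.

Moreover, let $S$ be such a semigroup, and let $Q$ be any non-degenerate infinitely divisible distribution with everywhere finite moment generating function. Then there is a distribution $P$ on $\N$, with entire generating function, such that $\Lambda(Q\ast P)=S$.
\end{theorem}

Taking $Q$ to be Poisson gives a count distribution, and taking $Q$ normal gives an analytic density. In both cases the canonical parameter ranges over all of $\R$.

\begin{theorem}
\label{several}A set $S\subseteq\R^{m}$ is a joint J\o rgensen set if and only if it is a closed semigroup that contains the unit vectors and lies in a proper cone. The generating functions may be taken to be entire and without zeros.
\end{theorem}

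Necessity was noted in Section \ref{secBasic}. For sufficiency we exclude all points outside $S$ at once, by placing the polynomials from Proposition \ref{polynomial} on widely separated scales. We treat two settings together:
\begin{enumerate}
\item[(a)] $\Omega=[0,\infty)$, and $Q_{\lambda}$ is the $\lambda$th convolution power of $Q$;
\item[(b)] $\Omega=\R^{m}$, and $Q_{\lambda}$ is the point mass at $0$.
\end{enumerate}

\begin{proposition}
\label{assembly}Let $S\subseteq\Omega$ be a closed semigroup in a proper cone, and let $r,\varepsilon>0$. There is a real entire function $\kappa_{\lambda}(z)$, linear in $\lambda$, with $\kappa_{\lambda}(0)=0$ and $|\kappa_{\lambda}(z)|\leq\varepsilon|\lambda|$ for $|z|\leq r$, which has the following property. The signed measure $\nu_{\lambda}$ on $\N$ with generating function $\exp\kappa_{\lambda}$ is non-negative for $\lambda\in S$, whereas $Q_{\lambda}\ast\nu_{\lambda}$ gives negative mass to some interval for each $\lambda\in\Omega\setminus S$.
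\end{proposition}

\begin{proof}
If $S=\Omega$, take $\kappa=0$. Otherwise, by Proposition \ref{polynomial} and continuity, we may write $\Omega\setminus S$ as a union of compact sets $F_{1},F_{2},\ldots$ with associated polynomials $\kappa^{j}_{\lambda}$ and integers $n_{j}$, such that the coefficients in
\[
\exp\kappa_{\lambda}^{j}(z)=\sum_{i\geq0}a_{i}^{j}(\lambda)z^{i}
\]
are all non-negative on $S$, and $a_{n_{j}}^{j}<0$ on $F_{j}$. Put $r_{j}=r+j$ and
\begin{equation}
\kappa_{\lambda}(z)=\sum_{j\geq1}\kappa_{\lambda}^{j}\big((z/2r_{j})^{N_{j}}\big),  \label{series}
\end{equation}
with integers $N_{j}$ to be chosen in turn. Let $\nu_{\lambda}^{j}$ have mass $a_{i}^{j}(\lambda)(2r_{j})^{-iN_{j}}$ at $iN_{j}$. Put $\pi_{\lambda}^{0}=Q_{\lambda}$ and $\pi_{\lambda}^{j}=\pi_{\lambda}^{j-1}\ast\nu_{\lambda}^{j}$, and let
\[
J_{j}=\big((n_{j}-\tfrac{1}{2})N_{j},(n_{j}+\tfrac{1}{2})N_{j}\big].
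\]

Suppose that $N_{1},\ldots,N_{j-1}$ have been chosen. We have
\begin{equation}
(2r_{j})^{n_{j}N_{j}}\pi_{\lambda}^{j}(J_{j})=\sum_{i\geq0}a_{i}^{j}(\lambda)(2r_{j})^{(n_{j}-i)N_{j}}\pi_{\lambda}^{j-1}(J_{j}-iN_{j}).  \label{window}
\end{equation}
The integral of $(4r_{j})^{2|x|}$ with respect to $|\pi_{\lambda}^{j-1}|$ is bounded on $F_{j}$, say by $D$. For $i\neq n_{j}$ we have $|x|\geq|n_{j}-i|N_{j}/2$ on $J_{j}-iN_{j}$, so the $i$th term of (\ref{window}) is at most $D|a_{i}^{j}(\lambda)|2^{-N_{j}}$ in absolute value. Also $\sum_{i}|a_{i}^{j}|$ is bounded on $F_{j}$. As $N_{j}\rightarrow\infty$, the sum (\ref{window}) therefore tends to $a_{n_{j}}^{j}(\lambda)\pi_{\lambda}^{j-1}(\R)$, uniformly on $F_{j}$. The total mass $\pi_{\lambda}^{j-1}(\R)$ is the exponential of a real linear form, so this limit is continuous and negative. Furthermore, $\nu_{\lambda}^{j}$ tends to the point mass at $0$ in total variation, uniformly for $\lambda$ in compact sets.

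We may thus take $N_{j}$ so large that the following three conditions hold.
\begin{enumerate}
\item $\pi_{\lambda}^{j}(J_{j})\leq-\eta_{j}$ on $F_{j}$, for some $\eta_{j}>0$.
\item $|\pi_{\lambda}^{j}(J_{l})-\pi_{\lambda}^{j-1}(J_{l})|\leq2^{-j}\eta_{l}$ on $F_{l}$, for each $l<j$.
\item The $j$th term of (\ref{series}), with its coefficients replaced by their absolute values, is at most $2^{-j}\varepsilon|\lambda|$ at $z=r_{j}$.
\end{enumerate}
By the third condition $\kappa_{\lambda}$ is entire and satisfies the stated bound, and $\nu_{\lambda}^{1}\ast\cdots\ast\nu_{\lambda}^{j}\rightarrow\nu_{\lambda}$ in total variation. Hence $\nu_{s}\geq0$ for $s\in S$. The first two conditions give $(Q_{\lambda}\ast\nu_{\lambda})(J_{l})\leq-\eta_{l}/2$ on $F_{l}$.
\end{proof}

\begin{proof}
[of Theorems \ref{main} and \ref{several}] In setting (a), let $P=\nu_{1}/\nu_{1}(\R)$. The $\lambda$th power of the moment generating function of $Q\ast P$ is the Laplace transform of a positive multiple of $Q_{\lambda}\ast\nu_{\lambda}$. The total variation of this measure has all exponential moments. By uniqueness of Laplace transforms, $\lambda\in\Lambda(Q\ast P)$ if and only if the measure is non-negative, that is, if and only if $\lambda\in S$.

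In setting (b), let $f_{i}(z)=\exp\{\kappa_{e_{i}}(z)-\kappa_{e_{i}}(1)\}$, where $e_{i}\in S$ is the $i$th unit vector. Then $\prod_{i}f_{i}^{\lambda_{i}}=\exp\{\kappa_{\lambda}(z)-\kappa_{\lambda}(1)\}$ is a probability generating function exactly when $\lambda\in S$. The $\log f_{i}$ are linearly independent, since a linear relation would put a whole line inside $S$.
\end{proof}

\begin{remark}
Let $Q$ be standard normal, with $r$ large and $\varepsilon$ small. By Cauchy's estimates, the variance function of $Q\ast P$ is then as close to $1$ as we please on any prescribed bounded interval of means. Every admissible index set thus occurs arbitrarily close to the normal family, in the sense used in Mora's (1990) convergence theorem for variance functions.
\end{remark}

\subsection{Bounded support}

For bounded support the zeros of the moment generating function impose an arithmetic restriction. There is no other.

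\begin{theorem}
\label{bounded}A set $S$ is the J\o rgensen set of a distribution with bounded support if and only if it is a semigroup with $1\in S\subseteq q^{-1}\N$ for some positive integer $q$. The distribution may be taken to have finite support in $\N$.
\end{theorem}

\begin{proof}
For bounded support $M$ is entire of exponential type. By Hadamard's factorization theorem it has a complex zero, of order $q$ say, since the distribution is non-degenerate. Let $M^{\lambda}$ agree near $0$ with a moment generating function $M_{\lambda}$. A finite endpoint of the domain of $M_{\lambda}$ would be a singularity (Widder, 1941, Ch.~II, \S 5), whereas $M^{\lambda}$ is analytic along $\R$. Hence $M_{\lambda}$ is entire. The identity $MM_{\lambda}^{\prime}=\lambda M^{\prime}M_{\lambda}$ shows that $M_{\lambda}$ has a zero of order $\lambda q$, so $\lambda q\in\N$.

For the converse, take $q$ minimal. Then $\mathcal{N}=qS$ is a semigroup in $\N$ with greatest common divisor $1$. It therefore has finitely many generators and finite complement in $\N$. Proposition \ref{assembly}, in setting (b) with $m=1$, gives a series $\kappa$ such that $e^{j\kappa}$ has non-negative coefficients if and only if $j\in\mathcal{N}$. Choose $n\geq1$ so that for each $j\in\N\setminus\mathcal{N}$ a negative coefficient appears in degree at most $n$. Let $p(z)$ be the Taylor polynomial of $e^{\kappa}$ of degree $n$, plus $\sum_{i=n+1}^{2n+1}(Bz)^{i}$.

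Up to degree $n$, the coefficients of $p^{j}$ are those of $e^{j\kappa}$. As $B\rightarrow\infty$,
\[
p(z/B)\rightarrow1+z^{n+1}+\cdots+z^{2n+1},
\]
and the $j$th power of the limit has positive coefficients in all degrees from $n+1$ to $j(2n+1)$. For large $B$, then, $p^{j}$ has non-negative coefficients for each generator $j$, and hence exactly for $j\in\mathcal{N}$.

Multiplying $p$ by $1+cz^{n+1}$ preserves this property for any $c>0$. For suitable $c$ it also gives $p$ a simple zero. Since $q\in\mathcal{N}$, the polynomial $p^{q}$ is proportional to a probability generating function, and $p>0$ on $[0,\infty)$. The corresponding $M$ has a zero of order $q$, so its J\o rgensen set lies in $q^{-1}\N$ by the first part of the proof. Finally, $j/q$ belongs to that set if and only if $j\in\mathcal{N}$.
\end{proof}

\begin{remark}
The proof shows that every semigroup in $\N$ with finite complement is the set of exponents $j$ for which some real polynomial has a $j$th power with non-negative coefficients. This complements results on the positivity of all large powers, for which see Michelen and Sahasrabudhe (2020).
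\end{remark}

\section{Extreme dispersion models\label{secXD}}

\subsection{Definition}

Let $G(y)=P(Y_{1}>y_{1},\ldots,Y_{d}>y_{d})$ be the survival function of a random vector in $(0,\infty)^{d}$. We call $G$ \emph{smooth} if it is positive and infinitely differentiable on $[0,\infty)^{d}$. The extreme dispersion models of J\o rgensen et al.~(2007) have survival functions of the form $y\mapsto G^{\lambda}(y/\lambda+\theta)$. The same formula makes sense in $d$ dimensions, with the coordinatewise minimum, whenever $G^{\lambda}$ is a survival function.

\begin{definition}
The \emph{index set} $\Lambda(G)$ consists of $0$ and all $\lambda>0$ such that $G^{\lambda}$ is a survival function.
\end{definition}

Write $\mathcal{R}_{d}$ for the algebra with variables $z_{1},\ldots,z_{d}$. For $k\in\mathcal{R}_{d}$ with constant term $0$, put
\[
\Pi(k)=\{\lambda\geq0:e^{\lambda k}\geq0\},
\]
which is a closed semigroup. For smooth $G$ we collect the signed mixed derivatives of $\log G$ in the element
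\[
k^{(y)}=\sum_{B\neq\emptyset}(-1)^{|B|}\partial_{B}\log G(y)\,z^{B},\qquad\partial_{B}=\prod_{i\in B}\frac{\partial}{\partial y_{i}}.
\]
These are multivariate versions of the semiinvariants of J\o rgensen et al.~(2007). The linear coefficients are the hazard rates, and the quadratic ones are minus the mixed slopes. The chain rule gives
\[
(-1)^{|A|}\partial_{A}G^{\lambda}(y)=G^{\lambda}(y)\,[A]e^{\lambda k^{(y)}}.
\]
For $\lambda>0$, the function $G^{\lambda}$ equals $1$ at the origin and tends to $0$ when any coordinate tends to infinity. It is therefore a survival function if and only if all these derivatives are non-negative, so that
\begin{equation}
\Lambda(G)=\bigcap_{y}\Pi(k^{(y)}).  \label{pointwise}
\end{equation}
Thus the algebra that governs convolution also governs the minimum. The difference is that the number of variables is now limited by the dimension.

\begin{remark}
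\label{halfline}If $0<s\in\Pi(k)$, write $e^{sk}=1+a$ with $a\geq0$ and $a^{d+1}=0$. Then $e^{\lambda k}=\sum_{j=0}^{d}\binom{\lambda/s}{j}a^{j}$, so $\Pi(k)$ contains $[(d-1)s,\infty)$. This is the known bound mentioned in the Introduction. See FitzGerald and Horn (1977) for the analogous threshold for Hadamard powers of matrices.
\end{remark}

\subsection{Characterization}

We now show that (\ref{pointwise}) is the only restriction in dimension $d$.

\begin{theorem}
\label{fixed}A set $S$ is the index set of a smooth $d$-variate survival function if and only if $1\in S$ and $S$ is an intersection of sets $\Pi(k)$ with $k\in\mathcal{R}_{d}$.
\end{theorem}

\begin{proof}
Necessity is (\ref{pointwise}). For the converse, independent exponential variables give $S=[0,\infty)$. Otherwise $S$ has a least positive element $s_{0}$. By Remark \ref{halfline} it is generated by the compact set $K=S\cap[s_{0},2ds_{0}]$.

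Given $\lambda_{0}\geq0$ outside $S$, choose $k$ with $S\subseteq\Pi(k)$ and $\lambda_{0}\notin\Pi(k)$. Add to $k$ a small positive multiple of $\sum_{B\neq\emptyset}z^{B}$. This keeps $\lambda_{0}$ outside $\Pi(k)$, and makes all coefficients of $e^{sk}$ strictly positive for $s\in K$. Regard $k$ as a multilinear polynomial, and put $k^{t}(z)=k(t+z)-k(t)$ for $t\in\R^{d}$. By continuity, there are a $\delta>0$ and a neighbourhood $F$ of $\lambda_{0}$ such that
\begin{equation}
S\subseteq\Pi(k^{t})\quad\text{and}\quad F\cap\Pi(k^{t})=\emptyset\quad\text{for all }t\in[0,\delta]^{d}.  \label{stable}
\end{equation}
Cover $[0,\infty)\setminus S$ by such neighbourhoods $F_{1},F_{2},\ldots$, with corresponding $k_{j}$ and $\delta_{j}$.

Let $\chi_{j}$ be a smooth non-increasing function that equals $\delta_{j}$ on $[0,j]$ and $0$ on $[j+1,\infty)$, with $\chi_{j}^{\prime}(j+\frac{1}{2})<0$. Put $t_{j}(y)=(\chi_{j}(y_{1}),\ldots,\chi_{j}(y_{d}))$ and $c(x)=\int_{0}^{x}(1+\cos2\pi v)\,dv$, and define
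\begin{equation}
\log G(y)=-\sum_{i=1}^{d}c(y_{i})+\sum_{j\geq1}\{k_{j}(t_{j}(y))-k_{j}(t_{j}(0))\}.  \label{defG}
\end{equation}
The last sum is locally finite, and differentiation gives
\begin{equation}
k^{(y)}=\sum_{i=1}^{d}c^{\prime}(y_{i})z_{i}+\sum_{j\geq1}k_{j}^{t_{j}(y)}\big(|\chi_{j}^{\prime}(y_{1})|z_{1},\ldots,|\chi_{j}^{\prime}(y_{d})|z_{d}\big).  \label{jet}
\end{equation}
By (\ref{stable}) we have $S\subseteq\Pi(k^{(y)})$ for all $y$. The linear coefficients of each $k_{j}^{t}$ are non-negative, so each term in braces in (\ref{defG}) is non-increasing in $y$ and at most $0$. Hence $G$ tends to $0$ when any coordinate tends to infinity. Since $G(0)=1$ and $1\in S$, it is a smooth survival function.

At $y=(j+\frac{1}{2},\ldots,j+\frac{1}{2})$ only the $j$th term of the second sum in (\ref{jet}) survives, and its variables are rescaled by a positive factor. Thus $\Pi(k^{(y)})$ misses $F_{j}$, and (\ref{pointwise}) gives $\Lambda(G)=S$.
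\end{proof}

In low dimensions the condition can be made explicit. The set $[0,\infty)$ always occurs, and it is the only index set for $d=1$.

\begin{theorem}
\label{three}Let $S\subseteq[0,\infty)$ be a closed set that contains $0$ and $1$ and has a least positive element $s_{0}$.
\begin{enumerate}
\item $S$ is the index set of a smooth bivariate survival function if and only if $S=\{0\}\cup[s_{0},\infty)$.
\item $S$ is the index set of a smooth trivariate survival function if and only if every component $(a,b)$ of $(s_{0},\infty)\setminus S$ satisfies $a+b\leq3s_{0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\Pi(z_{1}+z_{2}-s_{0}z_{1}z_{2})=\{0\}\cup[s_{0},\infty)$. Together with Remark \ref{halfline} and Theorem \ref{fixed}, this settles the case $d=2$.

For $d=3$, denote the coefficients of $k$ by $k_{i}$, $k_{ij}$ and $k_{123}$. The non-constant coefficients of $e^{\lambda k}$, divided by $\lambda$, are
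\[
k_{i},\qquad\lambda k_{i}k_{j}+k_{ij},\qquad\alpha\lambda^{2}+\beta\lambda+k_{123},
\]
where $\alpha=k_{1}k_{2}k_{3}$ and $\beta=k_{1}k_{23}+k_{2}k_{13}+k_{3}k_{12}$.

Suppose that $S$ is an index set and $x\in(a,b)$. Choose $k$ with $S\subseteq\Pi(k)$ and $x\notin\Pi(k)$. Since $s_{0}\in\Pi(k)$, we have $k_{i}\geq0$ and $k_{ij}\geq-s_{0}k_{i}k_{j}$. Hence $\alpha\geq0$ and $\beta\geq-3s_{0}\alpha$, and it is the last of the three expressions that is negative at $x$. That expression is non-negative at $a\in S$, so it cannot be non-decreasing, and consequently $\alpha>0$. Its roots satisfy $a\leq r_{1}<x<r_{2}$ and $r_{1}+r_{2}=-\beta/\alpha\leq3s_{0}$. Thus $a+x<3s_{0}$, and we let $x$ increase to $b$.

Conversely, given a component with $a+b\leq3s_{0}$, take $k_{i}=1$, $k_{ij}=-(a+b)/3$ and $k_{123}=ab$. The last expression is then $(\lambda-a)(\lambda-b)$, and the others are non-negative for $\lambda\geq s_{0}$. Intersecting these sets $\Pi(k)$ with $\{0\}\cup[s_{0},\infty)$ gives $S$, and Theorem \ref{fixed} applies.
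\end{proof}

For example, $\{0\}\cup E\cup[\frac{3}{2},\infty)$ is a trivariate index set for every closed $E\subseteq[1,\frac{3}{2}]$ containing $1$, including a Cantor set. We do not have an equally explicit form of Theorem \ref{fixed} for $d\geq4$.

\subsection{Frailty models}

Let $Y_{1},Y_{2},\ldots$ be conditionally independent exponential variables with a common random rate $X>0$, the frailty of Vaupel et al.~(1979). The first $d$ variables have survival function
\[
G_{d}(y)=L(y_{1}+\cdots+y_{d}),\qquad L(t)=\mathrm{E}(e^{-tX}).
\]
The index set of the whole sequence is $\bigcap_{d}\Lambda(G_{d})$. The connection between such sequences and complete monotonicity goes back to Kimberling (1974).

\begin{theorem}
\label{frailty}The index sets of sequences of lifetimes are exactly the closed semigroups in $[0,\infty)$ containing $1$. Each such semigroup $S$ is obtained from an integer-valued shared frailty. For this frailty, any compact set disjoint from $S$ is disjoint from $\Lambda(G_{d})$ for all sufficiently large $d$.
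\end{theorem}

\begin{proof}
For any survival function, smooth or not, the index set contains $1$. It is a semigroup because products of survival functions correspond to minima of independent vectors. It is closed because the mass that $G^{\lambda}$ gives to a rectangle is continuous in $\lambda$. These properties pass to intersections, which proves necessity.

Given $S$, let $X-1$ have the distribution $Q\ast P$ from Theorem \ref{main}, with $Q$ Poisson. Each $G_{d}$ is smooth, and a positive $\lambda$ belongs to $\Lambda(G_{d})$ if and only if $(-1)^{j}(L^{\lambda})^{(j)}\geq0$ on $[0,\infty)$ for all $j\leq d$. By Bernstein's theorem, this holds for every $d$ if and only if $L^{\lambda}$ is the Laplace transform of a distribution on $[0,\infty)$. Now $L^{\lambda}$ is the Laplace transform of a positive multiple of $Q_{\lambda}\ast\nu_{\lambda}$, translated by $\lambda$. This signed measure lives on $[0,\infty)$ and is non-negative exactly for $\lambda\in S$. Hence the closed sets $\Lambda(G_{d})$ decrease to $S$, and the last assertion follows by compactness.
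\end{proof}

Table \ref{summary} summarizes the results for a single index.

\begin{table}[htbp]
\caption{Possible index sets. All contain $0$ and $1$. The rows involving the least positive element $s_{0}$ also allow $[0,\infty)$.}
\label{summary}\centering
\begin{tabular}{|l|l|l|}
\hline
Operation & Distributions & Index sets \\ \hline
Convolution & on $\R$ or on $\N$ & all closed semigroups \\
Convolution & bounded support & all semigroups in some $q^{-1}\N$ \\
Minimum & $d=1$ & $[0,\infty)$ \\
Minimum & smooth, $d=2$ & $\{0\}\cup[s_{0},\infty)$ \\
Minimum & smooth, $d=3$ & closed, gaps above $s_{0}$ have $a+b\leq3s_{0}$ \\
Minimum & sequences & all closed semigroups \\ \hline
\end{tabular}
\end{table}

\section*{Appendix: Proof of Lemma \ref{completion}}

The case $s=0$ is trivial. Fix $s\in K\setminus\{0\}$, and put $t=\psi(s)\in(0,2T]$ and $D=2n+1$. Replace $z$ by $z/B$, which does not change the signs of the coefficients. Write the resulting exponential as $\sum_{j}a_{j}z^{j}$, with $a_{j}=0$ for $j<0$. Differentiation gives the recursion
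\begin{equation}
ja_{j}=\sum_{i=1}^{n}c_{i}a_{j-i}+t\sum_{i=n+1}^{D}i\,a_{j-i},\qquad c_{i}=i\,p_{i}(s)B^{-i}.  \label{recursion}
\end{equation}
Put $\gamma=1+D+2DT$. Since $|s|\leq t$, we have $|c_{i}|\leq\gamma^{-n}t$ for all $i$ once $B$ exceeds a bound independent of $s$. Define
\[
w_{j}=\sum_{i=n+1}^{D}a_{j-i}.
\]
We prove by induction that
\begin{equation}
a_{j}\geq0\quad\text{and}\quad ja_{j}\geq tw_{j}\quad\text{for all }j\geq0.  \label{induction}
\end{equation}
For $j\leq n$ this holds by hypothesis, because $w_{j}=0$.

Let $j>n$, assume (\ref{induction}) for all smaller indices, and put $v=j-n-1\geq0$. Then
\[
w_{j}=a_{v}+\cdots+a_{v-n},\qquad w_{v}=a_{v-n-1}+\cdots+a_{v-2n-1},
\]
and the induction hypothesis gives
\begin{equation}
tw_{v}\leq va_{v}\leq vw_{j}.  \label{older}
\end{equation}
For $v\leq l<j$ let $\sigma_{l}=w_{j}+a_{v+1}+\cdots+a_{l}$, so that $\sigma_{v}=w_{j}$. If $v<l<j$, then every coefficient in the recursion (\ref{recursion}) for $a_{l}$ is at most $Dt$, and the indices that occur lie between $v-2n$ and $l-1$. Hence, using (\ref{older}),
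\[
a_{l}\leq\frac{Dt}{l}(\sigma_{l-1}+w_{v})\leq2DT\sigma_{l-1}+Dw_{j}\leq(2DT+D)\sigma_{l-1}.
\]
It follows that $\sigma_{l}\leq\gamma\sigma_{l-1}$. After $n$ steps we obtain
\[
a_{j-1}+\cdots+a_{j-n}\leq\sigma_{j-1}\leq\gamma^{n}w_{j}.
\]
Inserting this in (\ref{recursion}) yields
\[
ja_{j}\geq-tw_{j}+(n+1)tw_{j}\geq tw_{j}\geq0,
\]
which establishes (\ref{induction}) and proves the lemma.

\section*{References}

\begin{itemize}
\item Balkema, A.A. and Resnick, S.I., Max-infinite divisibility, J. Appl. Probab. \textbf{14}, 309--319, (1977).

\item Casalis, M. and Letac, G., Characterization of the J\o rgensen set in generalized linear models, Test \textbf{3}, 145--162, (1994).

\item FitzGerald, C.H. and Horn, R.A., On fractional Hadamard powers of positive definite matrices, J. Math. Anal. Appl. \textbf{61}, 633--642, (1977).

\item Gindikin, S.G., Invariant generalized functions in homogeneous domains, Funct. Anal. Appl. \textbf{9}, 50--52, (1975).

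\item Hilgert, J., Hofmann, K.H. and Lawson, J.D., Lie Groups, Convex Cones, and Semigroups, Oxford University Press, Oxford, 1989.

\item J\o rgensen, B., Exponential dispersion models (with discussion), J. Roy. Statist. Soc. Ser. B \textbf{49}, 127--162, (1987).

\item J\o rgensen, B., The Theory of Dispersion Models, Chapman \& Hall, London, 1997.

\item J\o rgensen, B., Goegebeur, Y. and Mart\'{\i}nez, J.R., Dispersion models for extremes, arXiv preprint, (2007).

\item Kimberling, C.H., A probabilistic interpretation of complete monotonicity, Aequationes Math. \textbf{10}, 152--164, (1974).

\item Letac, G., Malouche, D. and Maurer, S., The real powers of the convolution of a negative binomial distribution and a Bernoulli distribution, Proc. Amer. Math. Soc. \textbf{130}, 2107--2114, (2002).

\item L\'{e}vy, P., Sur les exponentielles de polyn\^{o}mes et sur l'arithm\'{e}tique des produits de lois de Poisson, Ann. Sci. \'{E}cole Norm. Sup. \textbf{54}, 231--292, (1937).

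\item Michelen, M. and Sahasrabudhe, J., A characterization of polynomials whose high powers have non-negative coefficients, Discrete Analysis, Paper No. 20, (2020).

\item Mora, M., Convergence of the variance functions of natural exponential families, Ann. Fac. Sci. Univ. Toulouse, S\'{e}rie 5 \textbf{11}, 105--120, (1990).

\item Morris, C.N., Natural exponential families with quadratic variance functions, Ann. Statist. \textbf{10}, 65--80, (1982).

\item Ressel, P., Functions operating on multivariate distribution and survival functions, with applications to classical mean-values and to copulas, J. Multivariate Anal. \textbf{105}, 55--67, (2012).

\item Scott, A.D. and Sokal, A.D., Complete monotonicity for inverse powers of some combinatorially defined polynomials, Acta Math. \textbf{213}, 323--392, (2014).

\item Vaupel, J.W., Manton, K.G. and Stallard, E., The impact of heterogeneity in individual frailty on the dynamics of mortality, Demography \textbf{16}, 439--454, (1979).

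\item Widder, D.V., The Laplace Transform, Princeton University Press, Princeton, 1941.
\end{itemize}

\end{document}
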